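\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Cloth}{Cloth}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}

\title[Loop counts and lengths in toroidal Hitomezashi patterns]{Exact loop counts and extremal loop lengths in toroidal Hitomezashi patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren and Zhang proved congruences for the number and the lengths of the loops in a toroidal Hitomezashi pattern. We give an exact formula for the number of loops in every such pattern, and in each of its two dual parts. This answers two of their questions. We also determine the least and greatest length of a noncontractible loop, and the greatest length of a contractible one, for every size of the torus and all sums of the two defining strings. The main tool is the $10$-elimination of the box-ball system, applied to both strings at once.
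\end{abstract}

\maketitle

\section{Introduction}

Hitomezashi is a Japanese stitching technique in which running stitches along the lines of a square grid combine into curves. Pete \cite{Pete} analyzed these curves under the name of corner percolation, and described the closed ones by pairs of Dyck paths. Defant and Kravitz \cite{DK} proved that their lengths are $4$ modulo $8$, and a shorter proof appeared in \cite{RZshort}. Ren and Zhang \cite{RZ} carried the patterns to the torus and obtained congruences for the lengths and the number of loops there. Xie \cite{Xie} then completed their description of the homology classes and the number of the noncontractible loops.

In this paper, we replace the congruences for the loop count by exact formulas, and we supplement the congruences for the loop length by sharp bounds. We use the setting of \cite{RZ}.

\begin{definition}
Let $M,N\geq 3$, and let $x\in\{\pm1\}^N$ and $y\in\{\pm1\}^M$ be cyclic strings. The \textbf{toroidal Hitomezashi pattern} $\Cloth(x,y)$ is the unit grid on $\RR/M\ZZ\times\RR/N\ZZ$, with row $j$ directed by $(x_j,0)$ and column $i$ directed by $(0,y_i)$. The \textbf{successor} of an edge is the perpendicular edge leaving its head. A \textbf{loop} is a cycle of the successor permutation, and its \textbf{length} $|\gamma|$ is its number of edges.

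A loop with total displacement $(\lambda M,\mu N)$ has \textbf{homology class} $(\lambda,\mu)$. It is \textbf{trivial} if $\lambda=\mu=0$, and \textbf{nontrivial} otherwise. The pattern is \textbf{symmetric} if $x=y$.
\end{definition}

Write $|x|$ for the length of a string and $k(x)$ for the sum of its letters. Throughout the paper,
\[
p=\frac{N-|k(x)|}{2},\qquad q=\frac{M-|k(y)|}{2},\qquad g=\gcd(|k(x)|,|k(y)|),
\]
where $\gcd(0,n)=n$ for all $n\ge 0$. Our formulas use the following operation, known as $10$-elimination in the theory of the periodic box-ball system \cite{YYT}.

\begin{definition}
A \textbf{peak} of a cyclic string is a pair of consecutive letters ${+}{-}$, and a \textbf{valley} is a pair of consecutive letters ${-}{+}$. Let $x'$ be obtained from $x$ by deleting all its peaks simultaneously. Put $x^{(0)}=x$ and $x^{(d)}=(x^{(d-1)})'$. Let $e_d(x)$ be the number of peaks of $x^{(d-1)}$, and let $r(x)$ be the number of $d\geq1$ with $e_d(x)>0$.

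The \textbf{stopping time} $r$ of the pair $(x,y)$ is the least $d\geq0$ such that one of $x^{(d)},y^{(d)}$ is empty or both are constant.
\end{definition}

Between the two letters of a peak of $x'$ there was a peak of $x$. Moreover, a string without peaks is constant or empty. Hence $e_1(x)\geq e_2(x)\geq\cdots$ is a partition of $p$. Our first result says that the number of trivial loops is twice the scalar product of the partitions of $x$ and $y$.

\begin{theorem}[Loop count]\label{thm:count}\leavevmode
\begin{enumerate}
\item The number of loops in any pattern $\Cloth(x,y)$ is
\[
\gcd\bigl(|x^{(r)}|,|y^{(r)}|\bigr)+2\sum_{d\geq1}e_d(x)e_d(y).
\]
The first term counts the nontrivial loops and equals $g$ if $k(x)k(y)\neq0$. The second term counts the trivial loops.
\item The number of loops in a symmetric pattern $\Cloth(x,x)$ is
\[
N+4\sum_{d\geq1}\binom{e_d(x)}{2}.
\]
It equals $N$ if and only if $x$ has at most one peak.
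\item For given $N$ and $k(x)$, every partition of $p$ occurs as $(e_d(x))_{d\geq1}$. For given $M,N,k(x),k(y)$, the least and greatest numbers of trivial loops are $2\min(p,q)$ and $2pq$.
\end{enumerate}
\end{theorem}

The number of nontrivial loops was found in \cite{RZ} when $k(x)k(y)\ne0$, and in \cite{Xie}, in a different form, in the remaining cases. For the other loops, Ren and Zhang showed that the number of trivial loops is even, and that in a symmetric pattern the total is at least $N$ and congruent to $N$ modulo $4$. They proved the last two facts through knot theory and remarked that they knew no easy combinatorial proof. All three facts are visible in Theorem~\ref{thm:count}.

Part (1) also answers \cite[Problem 5.2]{RZ}, which asks for the loop count of a general pattern modulo $4$. The example given there has $x={+}{-}{+}{+}{-}{-}{+}{+}$ and $y={+}{-}{+}{+}{-}{+}{-}{+}$. The partitions are $(2,1)$ and $(3)$, so $\Cloth(x,x)$ has $12$ loops and $\Cloth(x,y)$ has $14$.

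Our second result concerns even $M$ and $N$. The loops then fall into two \textbf{dual parts}. A loop belongs to $A$ if its vertical edges start at vertices $(i,j)$ with $i+j$ even, and to $B$ otherwise. Each part is a Hitomezashi pattern in the classical sense, and \cite[Problem 5.3]{RZ} asks for their loop counts. By Theorem~\ref{thm:count}, it is enough to find the difference. Let
\[
a_d=\sum_j(-1)^jx_j,\qquad b_d=\sum_i(-1)^iy_i,
\]
where the sums run over the original indices of the letters that survive in $x^{(d)}$ and $y^{(d)}$, respectively. Put $a_{-1}=b_{-1}=0$.

\begin{theorem}[Dual parts]\label{thm:dual}
Suppose that $M$ and $N$ are even.
\begin{enumerate}
\item The number of trivial loops in $A$ minus the number in $B$ is
\[
\frac12\sum_{d=1}^{r}\,(a_{d-1}b_d-a_db_{d-1}).
\]
\item The number of nontrivial loops in $A$ minus the number in $B$ is
\[
\sgn(b_{r-1})\,a_r-\sgn(a_{r-1})\,b_r .
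\]
This is zero if $k(x)k(y)\neq0$.
\end{enumerate}
\end{theorem}

The expression in (1) is the signed area of the polygon with vertices $(0,0)$, $(a_0,b_0),\dots,(a_r,b_r)$.

Our last result shows that the residue of the loop length found in \cite{RZ} comes from a sharp lower bound, and it gives the sharp upper bound as well. Put $\varphi(n)=n-1$ if $g=1$, and $\varphi(n)=\lfloor n/2\rfloor$ if $g\neq1$. Also put
\[
F(m,n)=\max\bigl\{m\lfloor n/2\rfloor,\ n\lfloor m/2\rfloor\bigr\}.
\]

\begin{theorem}[Loop length]\label{thm:length}
Fix $M,N,k(x),k(y)$, and consider all patterns with these parameters.
\begin{enumerate}
\item A nontrivial loop $\gamma$ of homology class $(\lambda,\mu)$ has length
\[
2\bigl(|\mu|N+|\lambda|M-|\mu k(x)|\bigr)+8\ex(\gamma)
\]
for an integer $\ex(\gamma)\geq0$.\footnote{The absolute values do not matter modulo $8$. Indeed, $\mu N$, $\lambda M$ and $\mu k(x)=\lambda k(y)$ have the same parity, and if they are odd, then an even number of them are negative. So (1) contains the congruence of \cite{RZ}.}
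\item The least value of $\ex(\gamma)$ over nontrivial loops is $0$. The greatest value is as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $k(x)\neq0$ & $k(x)=0$\\
\hline
$k(y)\neq0$ & $\max\{q\varphi(p),\,p\varphi(q)\}$ & $q\varphi(p)$\\
\hline
$k(y)=0$ & $p\varphi(q)$ & $\max\{0,\,(q-3)\varphi(p),\,(p-3)\varphi(q)\}$\\
\hline
\end{tabular}
\end{center}
\item If $p,q\geq3$, the greatest length of a trivial loop is
\[
8(p+q)-28+8\max\{1,F(p-3,q-3)\}.
\]
This is also the greatest length of a planar Hitomezashi loop whose smallest enclosing rectangle has size $(2q-1)\times(2p-1)$. If $\min(p,q)$ is $2$ or $1$, the greatest length of a trivial loop is $8(p+q)-20$ or $4$, respectively.
\end{enumerate}
\end{theorem}

All three theorems rest on one lemma. Passing from $(x,y)$ to $(x',y')$ removes the loops that bound a single square, and changes every other loop only by a homotopy. Deleting one pair of adjacent opposite lines is the slicing operation of Defant and Kravitz \cite{DK}, which can split and merge loops. The observation here is that neither happens when all peaks of both strings are deleted together. Theorems~\ref{thm:count} and~\ref{thm:dual} follow by counting the squares removed in each round, without and with signs. The resulting count of trivial loops is closely related to Pete's bijection, recalled in Theorem~\ref{thm:pete}, but we use that bijection only for Theorem~\ref{thm:length}(3).

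For Theorem~\ref{thm:length}, we combine the lemma with Pete's height function and encode each string by a family of intervals. Pairs of intervals that overlap partially account for the trivial loops, and nested pairs account for the excess length. The intervals are a discrete version of a persistence barcode. Their use is suggested by the K\"unneth formula for the barcode of a sum of two functions (see \cite{GP,PPS}), although we need no result from that theory.

\begin{remark}
Unlike the loop count, the individual lengths are not determined by $k(x)$, $k(y)$ and the two partitions. Take $x={+}{+}{+}{+}{-}{-}$. The strings $y={+}{+}{+}{-}{+}{-}$ and $y={+}{+}{-}{+}{+}{-}$ have the same sum and partition. The nontrivial loops have lengths $20,36$ for the first and $28,28$ for the second.
\end{remark}

Sections~\ref{sec:count}, \ref{sec:dual} and~\ref{sec:length} contain the proofs of the three theorems, in order. Section~\ref{sec:problems} lists some questions that we leave open.

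\section{Loop count and Elimination}\label{sec:count}

\subsection{Elimination}
Since elimination shortens strings, we now allow all lengths. For $M,N\geq1$ the definitions are unchanged, and the grid on the torus has $2MN$ edges. If exactly one string is empty, the pattern consists of parallel directed circles, each of which we count as a nontrivial loop of length $0$. If both are empty, there are no loops. \textbf{Transposition}, the reflection in the diagonal, exchanges the roles of $x$ and $y$.

We draw $\Cloth(x',y')$ on the same torus as $\Cloth(x,y)$, by erasing the deleted rows and columns. Thus homology classes in the two patterns can be compared.

A \textbf{square} is a loop that bounds a single face of the grid. The counterclockwise squares correspond to pairs consisting of a peak of $x$ and a valley of $y$. The clockwise squares correspond to pairs consisting of a valley of $x$ and a peak of $y$. A cyclic string has as many valleys as peaks, so there are $2e_1(x)e_1(y)$ squares.

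A \textbf{gap} of a string is the place between two cyclically consecutive letters. Every vertical edge lies in a gap of $x$, and every horizontal edge lies in a gap of $y$. An edge is a \textbf{rung} if its gap is the middle of a peak. It is \textbf{marked} if it lies on a surviving row or column and is not a rung. Let $\rho(\gamma)$ be the number of rungs of a loop $\gamma$.

\begin{lemma}[Elimination]\label{lem:elim}
Let $x,y$ be nonempty. There is a bijection $\gamma\mapsto\gamma'$ from the loops of $\Cloth(x,y)$ that are not squares to the loops of $\Cloth(x',y')$, with the following properties.
\begin{enumerate}
\item The loop $\gamma$ has a marked edge, and $\gamma'$ passes through the same marked edges as $\gamma$. Every turn of $\gamma'$ is a turn of $\gamma$.
\item The loops $\gamma$ and $\gamma'$ have the same homology class.
\item $|\gamma|=|\gamma'|+4\rho(\gamma)$.
\end{enumerate}
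\end{lemma}

\begin{proof}
We follow a loop from a marked edge $f$ to the next marked edge. By transposition, assume that $f$ lies on a surviving column $i$.

\textbf{Case 1}: The head of $f$ is on a surviving row. The successor of $f$ lies on this row. It is not a rung, since its tail is on a surviving column. So it is marked.

\textbf{Case 2}: The head of $f$ is on a deleted row, which belongs to a peak $x_jx_{j+1}={+}{-}$. Suppose that $y_i=1$. As $f$ is not a rung, its head is $(i,j)$. As column $i$ survives, $y_{i+1}=1$. Hence the loop continues
\[
(i,j)\to(i+1,j)\to(i+1,j+1)\to(i,j+1)\to(i,j+2).
\]
If $y_i=-1$, then in the same way the head of $f$ is $(i,j+1)$ and $y_{i-1}=-1$. The loop continues
\[
(i,j+1)\to(i-1,j+1)\to(i-1,j)\to(i,j)\to(i,j-1).
\]
In both paths the first and third edges lie on deleted rows, the second is a rung, and the fourth is the next marked edge along column $i$.

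So the marked edges of a loop succeed one another by a simple rule: follow a surviving line until it meets another surviving line, and turn there. This is the rule that defines the loops of $\Cloth(x',y')$, also when one string becomes empty. We obtain a bijection from the loops that have a marked edge to the loops of $\Cloth(x',y')$, and it satisfies (1). Each occurrence of Case 2 replaces one side of a face by the other three, which gives (2). Each occurrence of Case 1 accounts for one edge of $\gamma$ and one turn of $\gamma'$. Each occurrence of Case 2 accounts for four edges of $\gamma$, exactly one of which is a rung. This gives (3).

It remains to identify the loops without marked edges. Put $m=e_1(y)$ and $n=e_1(x)$. Case 1 occurs twice at each surviving vertex. Case 2 occurs once for each surviving line and each peak of the other string. So the number of edges on loops without marked edges is
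\[
2MN-2(M-2m)(N-2n)-4n(M-2m)-4m(N-2n)=8mn.
\]
A square consists of two rungs and two edges on deleted lines, so it has no marked edge. The $2mn$ squares therefore use all of these $8mn$ edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}\label{sec:proofcount}
(1) Call $\Cloth(x^{(d)},y^{(d)})$ \textbf{stage} $d$. Both strings are nonempty before stage $r$, so we may apply Lemma~\ref{lem:elim} $r$ times. Write $\gamma^{(d)}$ for the image of $\gamma$ at stage $d$, when it exists.

First consider stage $r$. If one string is empty, there is one nontrivial loop for each letter of the other. Otherwise both strings are constant, of lengths $|k(x)|,|k(y)|>0$. Two steps along a loop then move by one column and one row in fixed directions. Hence every loop has length $2|k(x)k(y)|/g$ and homology class $(k(x)/g,k(y)/g)$, and there are $g$ loops. In all cases stage $r$ has $\gcd(|x^{(r)}|,|y^{(r)}|)$ loops, all of them nontrivial.

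Since squares are trivial and homology classes are preserved, a loop reaches stage $r$ if and only if it is nontrivial. For a trivial loop $\gamma$, there is a unique $d\in\{1,\dots,r\}$ such that $\gamma^{(d-1)}$ is a square. We call $d$ the \textbf{depth} of $\gamma$. There are $2e_d(x)e_d(y)$ loops of depth $d$, and this product vanishes for $d>r$.

(2) By (1), the number of loops is $|k(x)|+2\sum_d e_d(x)^2$. Substituting $|k(x)|=N-2\sum_de_d(x)$ gives the formula. Since the $e_d(x)$ are nonincreasing, the sum of binomial coefficients vanishes exactly when $e_1(x)\leq1$.

(3) For an integer $k$ and positive integers $\ell_1,\dots,\ell_n$, let
\begin{equation}\label{eq:standard}
S(k;\ell_1,\dots,\ell_n)={+}^{\ell_1}{-}^{\ell_1}\cdots{+}^{\ell_n}{-}^{\ell_n}\,\sigma^{|k|},
\end{equation}
where $\sigma$ is the sign of $k$ and exponents denote repetition. Elimination lowers each $\ell_a$ by one, so $e_d=\#\{a:\ell_a\geq d\}$. Thus every partition occurs.

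Clearly $\sum_de_d(x)e_d(y)\leq pq$, with equality for the partitions $(p)$ and $(q)$. The sum is at least $p$ if $r(x)\leq r(y)$, and at least $q$ otherwise. It equals $\min(p,q)$ when all parts of both partitions are $1$.\qed

\section{Dual parts and Parity}\label{sec:dual}

In this section $M$ and $N$ are even, and surviving lines keep their original indices. Letters are deleted in adjacent pairs, so consecutive surviving indices have opposite parities at every stage. Hence, at a stage where both strings are nonempty, each loop has a well-defined \textbf{sign} $(-1)^{i+j}$, where $(i,j)$ is the tail of any of its vertical edges. At stage $0$, the sign is $1$ on $A$ and $-1$ on $B$. By Lemma~\ref{lem:elim}(1), elimination preserves signs as long as both strings remain nonempty.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
(1) Let $P_d(x)$ and $V_d(x)$ be the sums of $(-1)^j$ over the peaks and over the valleys of $x^{(d-1)}$, where $j$ is the index of the first letter. A peak contributes $2(-1)^j$ to $a_{d-1}$, so $a_{d-1}-a_d=2P_d(x)$. If $j^+$ denotes the index following $j$ in $x^{(d-1)}$, then
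\[
P_d(x)-V_d(x)=\sum_j(-1)^j\,\frac{x_j-x_{j^+}}{2}=a_{d-1}.
\]
Therefore
\[
P_d(x)=\frac{a_{d-1}-a_d}{2},\qquad V_d(x)=-\frac{a_{d-1}+a_d}{2},
\]
and likewise for $y$. A square with lower left corner $(i,j)$ has sign $(-1)^{i+j}$ if it is clockwise, and the opposite sign if it is counterclockwise. So the signs of the loops of depth $d$ add up to
\[
V_d(x)P_d(y)-P_d(x)V_d(y)=\tfrac12(a_{d-1}b_d-a_db_{d-1}).
\]
Summing over $d$ proves (1).

(2) Suppose first that $x^{(r)}$ and $y^{(r)}$ are nonempty. They are constant and of even length, so $a_r=b_r=0$. Shifting by one surviving row permutes the loops of stage $r$ and reverses their signs, so the signs add up to $0$.

Next suppose that $x^{(r)}$ is empty, so that $a_r=0$. Then $x^{(r-1)}$ alternates, and its letters $+$ have indices $j$ with $(-1)^j=\sgn(a_{r-1})$. Let $i$ be the index of a letter of $y^{(r)}$. The corresponding loop at stage $r-1$ contains the marked edges of column $i$, which lie in the valleys of $x^{(r-1)}$. Their tails are on rows with $x_j=-y_i$. So this loop has sign $-\sgn(a_{r-1})(-1)^iy_i$, and the sum over $i$ is $-\sgn(a_{r-1})b_r$.

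The case where $y^{(r)}$ is empty follows by transposition, which reverses all signs.
\end{proof}

\section{Loop length and Barcodes}\label{sec:length}

\subsection{Excess}
Define the \textbf{base length} of a loop $\gamma$ to be $8d-4$ if $\gamma$ is trivial of depth $d$, and $2(|\mu|N+|\lambda|M-|\mu k(x)|)$ if $\gamma$ is nontrivial of class $(\lambda,\mu)$. The \textbf{excess} $\ex(\gamma)$ is the length minus the base length, divided by $8$. The description of stage $r$ in Section~\ref{sec:proofcount} gives $\mu k(x)=\lambda k(y)$, so these notions are invariant under transposition. Loops of depth $1$ have excess $0$.

The following lemma contains Theorem~\ref{thm:length}(1). It also gives another proof of the congruences of \cite{DK,RZ}.

\begin{lemma}\label{lem:excess}
The excess of every loop is a nonnegative integer.
\end{lemma}

\begin{proof}
Let $\gamma$ have class $(\lambda,\mu)$ and not be a square. For each peak of $x$ or $y$, count the rungs of $\gamma$ that cross it in each of the two directions, and take the smaller number. Let $\beta(\gamma)$ be the sum of these numbers. The two counts differ by $|\mu|$ at a peak of $x$ and by $|\lambda|$ at a peak of $y$. Hence
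\[
\rho(\gamma)=|\mu|e_1(x)+|\lambda|e_1(y)+2\beta(\gamma).
\]
By Lemma~\ref{lem:elim}(3), one round of elimination lowers the quantity
\[
|\gamma|-2\bigl(|\mu|\,|x|+|\lambda|\,|y|\bigr)
\]
by exactly $8\beta(\gamma)$. For a nontrivial loop, this quantity equals $-2|\mu k(x)|$ at stage $r$, both when the strings there are constant and when one is empty. Therefore
\begin{equation}\label{eq:beta}
\ex(\gamma)=\sum_{s=0}^{r-1}\beta(\gamma^{(s)}).
\end{equation}

For a trivial loop of depth $d$ we get $|\gamma|=4+8\sum_{s=0}^{d-2}\beta(\gamma^{(s)})$, and here $\rho=2\beta$. So it suffices to show that every trivial loop has a rung. Lift the loop to a closed path in the plane. If its lowest row points left, an edge of the path on that row has an upward column at its left end and a downward column at its right end, so it is a rung. The same holds if its highest row points right. Otherwise the lowest row has sign $+$ and the highest has sign $-$, so the path crosses a peak of $x$.
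\end{proof}

\subsection{Heights and barcodes}
Assign \textbf{heights} in $\ZZ/k(x)\ZZ$ to the gaps of $x$, with height $0$ before the first letter, so that the height increases by $x_j$ across the letter $x_j$. The height of the letter $x_j$ is that of the preceding gap plus $x_j/2$. It lies in $(\frac12+\ZZ)/k(x)\ZZ$. The height of a peak or valley is that of its middle gap. The two gaps on either side of a peak have equal heights, so all the strings $x^{(d)}$ inherit heights from $x$. Here the empty string is considered to have one gap.

An edge is determined by a letter of one string and a gap of the other. Define its height to be the height in $x$ minus the height in $y$, as an element of $(\frac12+\ZZ)/g\ZZ$. The same rule applies to the circles of a pattern with an empty string. This is the height function of \cite{Pete}, in the form used in \cite{RZ,Xie}.

Consider a vertex whose letters $x_j,y_i$ have heights $\xi,\eta$. The incoming vertical edge and the outgoing horizontal edge have height $\xi-\eta-x_jy_i/2$. The other two edges have height $\xi-\eta+x_jy_i/2$. So the height is constant along each loop. By Lemma~\ref{lem:elim}(1), elimination preserves the height of a loop.

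\begin{lemma}[Barcode]\label{lem:bars}
For every string $x$ there is a multiset of intervals $[u,v]$ with integer endpoints $u<v$, called the \textbf{bars} of $x$, with the following properties. In (1) and (2), $d\geq0$ is arbitrary, $[u,v]$ runs over the bars of length greater than $d$, and heights are listed with multiplicity modulo $k(x)$.
\begin{enumerate}
\item The valleys of $x^{(d)}$ have the heights $u$, and its peaks have the heights $v-d$.
\item The heights of the letters of $x^{(d)}$ consist of two copies of $[u,v-d]\cap(\frac12+\ZZ)$ for each bar, together with one copy of $(\frac12+\ZZ)/k(x)\ZZ$ if $k(x)\neq0$.
\item If $k(x)=0$ and $x$ is nonempty, the interval $I_0$ between the least and greatest gap heights is a bar and contains all the bars. Its length is $r(x)$, and its lower endpoint is the height of the gap of the empty string $x^{(r(x))}$.
\end{enumerate}
\end{lemma}

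\begin{proof}
We induct on $r(x)$. If $r(x)=0$, take no bars. Otherwise $x$ arises from $x'$ by inserting a word $({+}{-})^n$ in each gap, where $n$ depends on the gap. If the gap is the middle of a peak of $x'$, then $n\geq1$, and we put $n^*=n-1$. For all other gaps put $n^*=n$. As the bars of $x$, take $[u,v+1]$ for each bar $[u,v]$ of $x'$, and $n^*$ copies of $[h,h+1]$ for each gap of $x'$, where the integer $h$ represents the height of the gap.

For $d\geq1$, statements (1) and (2) are the corresponding statements for $x'$ and $d-1$. Let $d=0$. After the insertion, a gap of height $h$ contains $n^*$ peaks of height $h+1$, and one more if it was the middle of a peak. It contains $n^*$ valleys of height $h$, and one more if it was the middle of a valley. This proves (1). The letters of $x$ are those of $x'$ together with two letters of height $v-\frac12$ for each peak of $x$ of height $v$. So (2) follows from (1).

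If $x'$ is empty, all bars are equal and (3) is clear. Otherwise let $[u_0,v_0]$ be the interval that (3) gives for $x'$. The bar $[u_0,v_0+1]$ contains all bars and all gap heights of $x$, and its endpoints are gap heights by (1). This proves (3).
\end{proof}

By (1), the bars can be read off from the valleys of the strings $x^{(d)}$, up to translating each by a multiple of $k(x)$. We fix representatives. There are $e_d(x)$ bars of length at least $d$, so the bars of $x$ have total length $p$. For example, the string \eqref{eq:standard} has the bars $[0,\ell_1],\dots,[0,\ell_n]$.

\subsection{The total excess at a given height}
From now on we assume, after a transposition if necessary, that
\begin{equation}\label{eq:wlog}
\text{if $k(y)=0$, then $k(x)=0$ and $r(x)\leq r(y)$.}
\end{equation}
Thus either $k(x)k(y)\neq0$, or $k(x)=0$ and $r=r(x)$.

A \textbf{triple} $(I,J,t)$ consists of a bar $I$ of $x$, a bar $J$ of $y$, and a number $t\in\frac12+\ZZ$ such that $I$ meets $J+t$. Its \textbf{height} is $t$ modulo $g$, and its \textbf{overlap} is the length of $I\cap(J+t)$. It is \textbf{nested} if one of $I$ and $J+t$ contains the other, and \textbf{linked} otherwise. A pair $(J,t)$, also of height $t$ modulo $g$, is \textbf{covering} if $k(x)=0$ and $J+t\supset I_0$. A nested triple $(I,J,t)$ is \textbf{free} if $(J,t)$ is not covering.

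\begin{proposition}\label{prop:sum}
Fix a height $c\in(\frac12+\ZZ)/g\ZZ$. Let $\kappa$ be the number of covering pairs of height $c$. Put $\delta=1$ if $g>0$, and $\delta=0$ if $g=0$.
\begin{enumerate}
\item The number of trivial loops of height $c$ and depth $d$ equals the number of linked triples of height $c$ and overlap $d-\frac12$.
\item The number of nontrivial loops of height $c$ is $\delta+2\kappa$.
\item The total excess of the loops of height $c$ equals the total overlap of the free triples of height $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:bars}(1), stage $d-1$ has two squares for each pair of bars $I=[u,v]$ and $J=[u',v']$ of lengths at least $d$. The counterclockwise squares have the heights
\[
t_1=(v-d+1)-u'-\tfrac12,
\]
and the clockwise squares have the heights
\[
t_2=u-(v'-d+1)+\tfrac12.
\]
These equations say that $u'+t_1=v-(d-\frac12)$ and $v'+t_2=u+(d-\frac12)$. So $t_1,t_2$ are exactly the two shifts for which $(I,J,t)$ is linked with overlap $d-\frac12$. If $I$ or $J$ is shorter than $d$, there is no such shift.

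(2) If $k(x)k(y)\neq0$, stage $r$ has $g$ loops. Its edges take all $g$ heights, so there is one loop of each height. Suppose that $k(x)=0$, and write $I_0=[u_0,u_0+r]$. Each letter of $y^{(r)}$ of height $\eta$ gives one loop of height $t=u_0-\eta$. For a bar $J=[u',v']$, the condition $u'<\eta<v'-r$ is equivalent to $J+t\supset I_0$. Since $g=|k(y)|$, the claim follows from Lemma~\ref{lem:bars}(2).

(3) The two edges leaving a vertex have heights $\xi-\eta\pm\frac12$. So the number of edges of height $c$ is the number of ways to choose a letter of $x$, a letter of $y$ and a sign with $\xi-\eta\pm\frac12\equiv c$. By Lemma~\ref{lem:bars}(2), the bars supply $2p$ of the letter heights of $x$, and the remaining $|k(x)|$ are equidistributed modulo $g$. The same holds for $y$.

The $MN-4pq$ pairs of letters that are not both supplied by bars therefore contribute
\[
L=\frac{2(MN-4pq)}{g}=\frac{2\bigl(|k(y)|N+|k(x)|M-|k(x)k(y)|\bigr)}{g}
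\]
if $g>0$. This is the base length of each nontrivial loop. If $g=0$ there are no such pairs, and we put $L=0$.

Now let $\xi\in I$ and $\eta\in J$ lie in $\frac12+\ZZ$. The unit intervals centered at $\xi$ and $\eta+t$ meet in length $\frac12$ if $t=\xi-\eta\pm\frac12$, and are disjoint otherwise. Each pair $(\xi,\eta)$ stands for four pairs of letters. Hence the total length of the loops of height $c$ is
\begin{equation}\label{eq:edges}
L+8\sum |I\cap(J+t)|,
\end{equation}
where the sum is over all triples of height $c$.

We subtract the base lengths. By (1), the linked triples contribute to \eqref{eq:edges} exactly the base lengths of the trivial loops. A covering pair forms a nested triple with every bar of $x$, and these triples together contribute $8p=4N$. This is the base length of two nontrivial loops, since such loops have class $(0,\pm1)$ when $k(x)=0$. So by (2), the covering pairs and the term $L$ contribute exactly the base lengths of the nontrivial loops. Only the free triples remain.
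\end{proof}

For a fixed height $c$, let $W(I,J)$ be the total overlap of the free triples $(I,J,t)$ of height $c$.

\begin{lemma}\label{lem:W}
Let $\cI$ be a family of bars of $x$ of total length $n$.
\begin{enumerate}
\item Let $J$ be a bar of $y$. If some $I_1\in\cI$ satisfies $|I_1|\geq|J|$ or $W(I_1,J)=0$, then $\sum_{I\in\cI}W(I,J)\leq|J|\,\varphi(n)$.
\item If $\cJ$ is a family of bars of $y$ of total length $n'$, then
\[
\sum_{I\in\cI,\,J\in\cJ}W(I,J)\leq\max\{n'\varphi(n),\,n\varphi(n')\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=|I|$ and $m=|J|$. The shifts $t$ for which $(I,J,t)$ is nested are $|\ell-m|$ consecutive elements of $\frac12+\ZZ$, and each gives overlap $\min(\ell,m)$. If $g\neq1$, two consecutive shifts have different heights. Thus
\begin{equation}\label{eq:W}
W(I,J)\leq
\begin{cases}
\min(\ell,m)\,|\ell-m| & \text{if } g=1,\\
\min(\ell,m)\,\lceil|\ell-m|/2\rceil & \text{if } g\neq1.
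\end{cases}
\end{equation}

(1) If $g=1$, then $W(I,J)\leq m|I|$ for all $I$, and $W(I_1,J)\leq m(|I_1|-1)$. So the sum is at most $m(n-1)$. If $g\neq1$ and $m\geq2$, then $W(I,J)\leq m|I|/2$ for all $I$, and $W(I_1,J)\leq m(|I_1|-1)/2$. So the sum is at most $m(n-1)/2\leq m\lfloor n/2\rfloor$. If $g\neq1$ and $m=1$, then $W(I,J)\leq\lfloor|I|/2\rfloor$, and the sum is at most $\lfloor n/2\rfloor$.

(2) If one family is empty, both sides are $0$. If a longest bar of the two families lies in $\cI$, sum (1) over $J\in\cJ$. Otherwise exchange the roles of the families, which is possible because \eqref{eq:W} is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:length}(2)}
Let $\gamma$ be a nontrivial loop of height $c$. Lemma~\ref{lem:excess} and Proposition~\ref{prop:sum}(3) give
\[
0\leq\ex(\gamma)\leq\sum_{I,J}W(I,J).
\]
If $k(x)k(y)\neq0$, the upper bound in the table is Lemma~\ref{lem:W}(2).

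Suppose that $k(x)=0$. If $|J|>|I_0|$, then no triple $(I_0,J,t)$ is free. So Lemma~\ref{lem:W}(1) applies to every $J$ with $I_1=I_0$, and gives $\ex(\gamma)\leq q\varphi(p)$.

If also $k(y)=0$, then $g=0$, and all triples of height $c$ have $t=c$. By Proposition~\ref{prop:sum}(2), some pair $(J,c)$ is covering. This bar $J$ has length at least $r(x)+1$ and contributes nothing to the sum. So $\ex(\gamma)\leq(q-3)\varphi(p)$ when $r(x)\geq2$. When $r(x)=1$, all bars of $x$ equal the unit interval $I_0$. Then no triple is free, and $\ex(\gamma)=0$. This proves all the upper bounds. It remains to give examples.

\textbf{Case 1}: $g>0$. Use strings of the form \eqref{eq:standard}, and let all bars of $y$ be $[0,1]$. There are no covering pairs, so there is one nontrivial loop of each height. All trivial loops have depth $1$, so this nontrivial loop carries the whole excess of its height.

If all bars of $x$ are $[0,1]$, there are no nested triples, and the excess is $0$. This also attains the upper bound when $pq=0$, so assume $pq>0$. For $g=1$, give $x$ the single bar $[0,p]$. There are $q(p-1)$ free triples, each of overlap $1$. For $g\geq2$, give $x$ exactly $\lfloor p/2\rfloor$ bars $[0,2]$, and one bar $[0,1]$ if $p$ is odd. There are $q\lfloor p/2\rfloor$ free triples, each with $t=\frac12$ and overlap $1$. So $q\varphi(p)$ is attained. When $k(x)\neq0$, the transposed construction attains $p\varphi(q)$.

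\textbf{Case 2}: $g=0$. Here $p,q\geq2$. The strings $x=({+}{-})^p$ and $y={+}^q{-}^q$ give nontrivial loops, and these have excess $0$ because $r(x)=1$.

For $q\geq3$, let $x$ be the string \eqref{eq:standard} with $\lfloor p/2\rfloor$ bars $[0,2]$, and one bar $[0,1]$ if $p$ is odd. Let
\[
y={+}({+}{-})^{q-3}{+}{+}{-}{-}{-}.
\]
The bars of $y$ are $[0,3]$ and $q-3$ copies of $[1,2]$. The only covering pair is $([0,3],-\frac12)$, so there are two nontrivial loops, both of height $-\frac12$. The trivial loops of this height have depth $1$, and the total excess at this height is $(q-3)\lfloor p/2\rfloor$.

Along a path that uses only downward columns, the column index plus the height of the current gap of $x$ is the same for all vertical edges. The gap heights of $x$ are $0,1,2$. So there is such a path within the last three columns, and it closes up after $2N$ edges. It is a nontrivial loop of excess $0$. The other nontrivial loop therefore has excess $(q-3)\varphi(p)$. For $p\geq3$, the transposed construction attains $(p-3)\varphi(q)$.\qed

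\subsection{Proof of Theorem \ref{thm:length}(3)}
Planar patterns and their loops are defined as on the torus, from two doubly infinite strings. After forgetting directions, these loops are the classical Hitomezashi loops. An \textbf{up-excursion} is a nonempty linear string of sum $0$ whose nonempty proper prefixes have positive sums. Its \textbf{amplitude} is the largest of these sums. Its negative is a \textbf{down-excursion} of the same amplitude. We use Pete's theorem in the form stated in \cite[Section 2]{Xie}.

\begin{theorem}[\cite{Pete}]\label{thm:pete}
A rectangle in a planar pattern is the smallest rectangle enclosing some loop if and only if its row signs and its column signs form an up-excursion and a down-excursion, in some order, of the same amplitude.
\end{theorem}

We first treat a planar loop $\gamma$ that meets $2p$ rows and $2q$ columns. After a transposition, its rows form an up-excursion $x$ and its columns form a down-excursion $y$, both of amplitude $d\leq\min(p,q)$. If $d=1$, then $p=q=1$ and $|\gamma|=4$. Let $d\geq2$, and regard $x$ and $y$ as cyclic strings. Then $\gamma$ is a trivial loop of $\Cloth(x,y)$, and $g=0$.

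By Lemma~\ref{lem:bars}(3), we have $r(x)=r(y)=d$, and the longest bars are $I_0=[0,d]$ and $J_0=[-d,0]$. There are no covering pairs. The string $x$ has only one valley of height $0$, and $y$ has only one peak of height $0$. So all other bars are shorter than $d$.

An edge of $\gamma$ on the first row has height at most $d+\frac12$. An edge of $\gamma$ in a gap of $x$ of height $d$ has height at least $d+\frac12$. So $\gamma$ has height $c=d+\frac12$. Since $g=0$, we have $W(I,J)\leq\min(|I|,|J|)$, and $W(I,J)=0$ when $|I|=|J|$. The depth of $\gamma$ is at most $d$. Thus Proposition~\ref{prop:sum}(3) gives
\[
|\gamma|\leq 8d-4+8\bigl((p-d)+(q-d)+R\bigr),\qquad R=\sum_{I\neq I_0,\ J\neq J_0}W(I,J).
\]
If $d=2$, all bars in the last sum have length $1$, so $R=0$. In general $R\leq F(p-d,q-d)$ by Lemma~\ref{lem:W}(2). As $F$ is nondecreasing in each variable,
\begin{equation}\label{eq:planar}
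|\gamma|\leq
\begin{cases}
8(p+q)-20 & \text{if } d=2,\\
8(p+q)-28+8F(p-3,q-3) & \text{if } d\geq3.
\end{cases}
\end{equation}

The first bound is attained by the rug of \cite[Section 1]{DK}, which has $x={+}({+}{-})^{p-1}{-}$ and $y={-}({-}{+})^{q-1}{+}$.\footnote{As far as we recall, the planar extremal problem, with comb- and wand-shaped loops as the other candidates, was also proposed by Defant and Kravitz. We claim no credit for that problem or for these shapes.} For the second, let $p,q\geq3$. By symmetry we may assume that $F(p-3,q-3)=(q-3)n$, where $p-3=2n+\epsilon$ and $\epsilon\in\{0,1\}$. Take
\[
x={+}({+}{+}{-}{-})^{n+1}({+}{-})^{\epsilon}{-},\qquad
y={-}{-}({+}{-})^{q-3}{-}{+}{+}{+}.
\]
These are opposite excursions of amplitude $3$. By Theorem~\ref{thm:pete}, some loop $\gamma$ spans their rectangle, and it has height $\frac72$ as above. Besides $I_0$, the string $x$ has $n$ bars $[1,3]$ and $\epsilon$ bars $[1,2]$. Besides $J_0$, the string $y$ has $q-3$ bars $[-2,-1]$. By Proposition~\ref{prop:sum}, the loops of height $\frac72$ are one loop of depth $3$, which must be $\gamma$, and possibly some squares. Their total excess is $(p-3)+(q-3)+(q-3)n$. So $\gamma$ attains the second bound, and the planar statement is proved.

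Finally, let $\gamma$ be a trivial loop in an arbitrary toroidal pattern $\Cloth(x,y)$, and lift it to the plane. Its rows form an excursion in the periodic extension of $x$. If this excursion had more than $N$ letters, its first $N$ letters and its last $N$ letters would have nonzero sums of opposite signs. This is impossible, since both sums equal $k(x)$. So the excursion uses each letter of $x$ at most once. Having sum $0$, it has at most $2p$ letters. In the same way, the lift meets at most $2q$ columns. The bounds \eqref{eq:planar} are nondecreasing in $p$ and $q$, so they hold for $\gamma$, again with $d\le\min(p,q)$.

Conversely, append $|k(x)|$ and $|k(y)|$ letters of the appropriate signs to the planar examples. The resulting toroidal patterns attain the bounds. If $\min(p,q)=1$, then $d=1$, and the trivial loops are squares.\qed

\section{Open problems}\label{sec:problems}

We end with three questions that the above arguments do not settle.

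\begin{problem}
What is the greatest length of a nontrivial loop in a symmetric pattern with given $N$ and $k(x)\neq0$? The least length is $4N-2|k(x)|$, since our example of excess $0$ is symmetric for these parameters. The upper bound of Theorem~\ref{thm:length}(2), however, need not be attained by a symmetric pattern. For $|k(x)|=1$ it corresponds to the trivial loops using only $8p$ edges. In a symmetric pattern, Lemma~\ref{lem:excess} and the Cauchy--Schwarz inequality show that they use at least
\[
8\sum_d(2d-1)e_d(x)^2\ \geq\ 8p^2\Big/\sum_{d=1}^p\frac1{2d-1}.
\]
\end{problem}

\begin{problem}
Proposition~\ref{prop:sum} gives the total excess at each height, and \eqref{eq:beta} gives the excess of a nontrivial loop round by round. Is there a closed formula for the excess of a single loop in terms of $x$ and $y$? Which values between the extremes of Theorem~\ref{thm:length}(2) occur?
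\end{problem}

\begin{problem}
Does Lemma~\ref{lem:elim} have an analogue for the triangular patterns suggested in \cite{DKT} and \cite[Problem 5.5]{RZ}?
\end{problem}

\end{document}
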